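\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{times}
\usepackage[margin=2cm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Om}{\mathit{\Omega}}

\begin{document}

\title{A Short Proof of the Equivalence of the KMS Condition and the
Variational Principle for Mean-Field Quantum Lattice Systems}
\author{Claude}
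\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru, de Siqueira Pedra and Yamaguti Miada proved that, for quantum lattice
systems with mean-field interactions, the variational principle and a
self-consistent KMS condition select the same solutions of the gap equations.
We give a short proof, based on completing a square and on the Choquet order.
It needs neither the structure theory of generalized equilibrium states nor
the general theory of long-range dynamics, and the short-range case is proven
along the way. A Gronwall estimate then identifies the limit dynamics with
the modular group, in the strong operator topology and without the
finite-range assumption of the original result.\bigskip

\noindent \textbf{Keywords:} KMS states, variational principle, mean-field
interactions, gap equations, modular group.\bigskip

\noindent \textbf{AMS Subject Classification:} 82B10, 82B20, 46L55, 46N55
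\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Gibbs state of a finite quantum system can be recognized in two ways. It
minimizes the free energy, and its time correlations obey the
Kubo-Martin-Schwinger (KMS) condition. Both properties still make sense on an
infinite lattice, where they give a static and a dynamical definition of
equilibrium. For translation-invariant states and short-range interactions
the two definitions agree. For quantum spins, one implication was obtained in
1968 by Lanford and Robinson \cite{LR} and the other in 1974 by Araki
\cite{Araki}. Fermions were treated in 2003 by Araki and Moriya \cite{AM}.

Mean-field, or long-range, interactions disturb both definitions. The free
energy density need not be lower semi-continuous, so that limits of
minimizing sequences must be admitted as equilibrium states. Moreover, as
Haag \cite{Haag} noticed for the BCS model, the finite volume dynamics need
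not converge in the $C^{\ast }$-algebra of the system. An early study of the
KMS condition in this situation is due to van Hemmen \cite{Hemmen}.

In 2013, Bru and de Siqueira Pedra \cite{BP} described the generalized
equilibrium states of a large class of long-range models by means of a
two-person game. In 2021 they constructed the infinite volume dynamics of
these models \cite{BPII,BPIII}, and with Yamaguti Miada \cite{BPM} they
extended the theorem of Araki and Moriya to them. To our knowledge,
\cite{BPM} contains the only proof of this extension. Its static part rests
on \cite{AM}, on the structure theorems of \cite{BP}, and on an additional
theorem on ergodic decompositions, which requires the weak compactness of the
set of optimal strategies, the continuity of the decision rule and the theory
of tangent functionals. Its dynamical part rests on the non-autonomous
self-consistency equations of \cite{BPII,BPIII} and on direct integrals of
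von Neumann algebras. In 2026, Bru, de Siqueira Pedra and Lopes \cite{BPL}
extended the variational theory of \cite{BP} to general compact convex sets,
using Legendre-Fenchel duality.

The purpose of this paper is to prove the main results of \cite{BPM} without
these tools. To state the results, fix a translation-invariant long-range
model, with free energy density $f$ on the set $E_{1}$ of
translation-invariant states. Let $\Om$ be the set of limits of minimizing
sequences of $f$. Each $\rho \in E_{1}$ assigns a value $e(\rho )$ to the
mean fields, and freezing them at this value produces a short-range
interaction $\Phi (e(\rho ))$. Let $\mathrm{K}$ be the set of states almost
all of whose ergodic components $\rho $ are KMS states for
$\Phi (e(\rho ))$. Let $\mathrm{B}$ be the set of states almost all of whose
ergodic components solve the gap equations, meaning that $e(\rho )$ is an
optimal pair of strategies of the game.

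\begin{theorem}
\label{intro1}$\Om\cap \mathrm{B}=\mathrm{K}\cap \mathrm{B}$, and this set
consists exactly of the minimizers of $f$.
\end{theorem}

\noindent This is Theorem \ref{main} below. The equality is the main theorem
of \cite{BPM}, and the description by minimizers is a by-product of our
proof. Call a model \emph{simple} if each optimally frozen interaction has
only one equilibrium state.

\begin{corollary}
For purely attractive models and for simple models,
$\Om=\mathrm{K}\cap \mathrm{B}$.
\end{corollary}

\noindent See Corollary \ref{maincor}. The last result concerns the KMS
condition in its usual, global form.

\begin{theorem}
\label{intro3}In the cyclic representation of any $\omega \in \mathrm{K}$,
the finite volume dynamics converges strongly to a group of
$\ast $-automorphisms of $\pi _{\omega }(\U)^{\prime \prime }$, for which the
normal extension of $\omega $ is a KMS state.
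\end{theorem}

\noindent See Theorem \ref{modular}. In \cite{BPM} this is shown with
$\sigma $-weak convergence, for $\omega \in \Om$ and for purely attractive or
simple models whose mean fields are built from interactions of bounded range.
By the corollary, that case is contained in Theorem \ref{intro3}. The proofs
come from three observations.\medskip

\noindent \textbf{Observation 1:} On ergodic states, $f$ equals a functional
$g$ which is affine up to a quadratic form in $e(\rho )$. After completing
the square, a first variation shows that the minimizers of $g$ are the states
that solve the gap equations and are in equilibrium for their own frozen
interaction. No min-max theorem is needed.\medskip

\noindent \textbf{Observation 2:} A minimizer of $g$ has the least
short-range free energy among the states with the same mean fields. This
least value is a \emph{convex} function of the state. By the Choquet order,
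the property therefore passes to the ergodic components of any
$\omega \in \Om$. This replaces the theorem on ergodic decompositions of
\cite{BPM}.\medskip

\noindent \textbf{Observation 3:} The true and the frozen Hamiltonians differ
by a square of the fluctuations of the mean fields. In a stationary ergodic
state these fluctuations satisfy a linear Gronwall inequality. The resulting
convergence is strong, so it passes to mixtures by dominated
convergence.\medskip

Several ideas are borrowed. The functional $g$ comes from \cite{BP}, and
Lemmata \ref{reduction} and \ref{game} reprove the part of that memoir which
we need; see \cite{BPL} for a much more general theory. Optimizing at fixed
mean fields is a classical device, used for instance by Buzzi, Kloeckner and
Leplaideur \cite{BKL}. Our proof of the short-range case combines the use of
correlation inequalities by Sewell \cite{Sewell} and by Fannes and Verbeure
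\cite{FV} with a perturbation argument in the spirit of \cite{LR}. Gronwall
estimates for the deviation from a mean-field evolution are familiar from
other settings \cite{Pickl,CL}. The results we use without proof are all
standard and are stated where they are needed: the ergodic decomposition,
basic properties of the entropy density and of product states, the
Lieb-Robinson bound with the short-range dynamics it yields, and general
facts on KMS states.

Section \ref{sec2} fixes the algebraic setting. Section \ref{sec3} treats
short-range models and Section \ref{sec4} long-range ones. The main results
are proven in Section \ref{sec5}. Section \ref{sec42} is only used for
Theorem \ref{intro3}.

\begin{remark}[Quantum spins]
\mbox{ }\newline
We write the proofs for fermions. They apply to quantum spins if every
element of the algebra is regarded as even.
\end{remark}

\begin{remark}[Conventions]
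\mbox{ }\newline
The inverse temperature $\beta \in (0,\infty )$ is arbitrary and fixed. The
letter $C$ denotes constants that may change from line to line. They may
depend on the decay function, on the interaction generating the dynamics and
on a time horizon $T$, but never on the volume. Our notation mostly follows
\cite{BPM}.
\end{remark}

\section{Lattice Fermions in the Algebraic Setting\label{sec2}}

\subsection{The CAR Algebra}

Let $\mathfrak{L}\doteq \mathbb{Z}^{d}$, let $\mathcal{P}_{f}$ be the set of
its non-empty finite subsets, and put
$\Lambda _{L}\doteq \{-L,\ldots ,L\}^{d}$. Given a finite spin set
$\mathrm{S}$, let $\U$ be the CAR $C^{\ast }$-algebra with generators
$a_{x,\mathrm{s}}$, $x\in \mathfrak{L}$, $\mathrm{s}\in \mathrm{S}$. The
generators with $x\in \Lambda \in \mathcal{P}_{f}$ generate a full matrix
algebra $\U_{\Lambda }$. The elements of these subalgebras are called
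\emph{local} and are dense in $\U$. An element is \emph{even} if it is fixed
by the automorphism $a_{x,\mathrm{s}}\mapsto -a_{x,\mathrm{s}}$. Even
elements of $\U_{Z}$ commute with $\U_{Y}$ when $Y\cap Z=\emptyset $.
Translations act by
$\alpha _{x}(a_{y,\mathrm{s}})=a_{y+x,\mathrm{s}}$, and we write
\begin{equation*}
|A|^{2}\doteq A^{\ast }A\ ,\qquad A_{L}\doteq \frac{1}{|\Lambda _{L}|}
\sum_{x\in \Lambda _{L}}\alpha _{x}(A)\ ,\qquad A\in \U\ .
\end{equation*}

\subsection{Translation-Invariant States}

States always carry the weak$^{\ast }$ topology, and
$(\mathcal{H}_{\rho },\pi _{\rho },\Omega _{\rho })$ is the cyclic
representation of a state $\rho $. The set $E_{1}$ of translation-invariant
states is convex, compact and metrizable, and its elements are even. A state
$\rho \in E_{1}$ is \emph{ergodic} if
\begin{equation}
\lim_{L\rightarrow \infty }\rho (|A_{L}|^{2})=|\rho (A)|^{2}\ ,\qquad A\in \U
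\ .  \label{ergodic}
\end{equation}
We quote the following classical facts.

\begin{theorem}[Ergodic decomposition and Choquet order]
\label{choquet}\mbox{ }\newline
\emph{(i)} The extreme points of $E_{1}$ are the ergodic states. Each
$\rho \in E_{1}$ is the barycenter of exactly one probability measure
$\mu _{\rho }$ carried by them.\newline
\emph{(ii)} Let $\nu $ be any probability measure on $E_{1}$ with barycenter
$\rho $, and let $k:E_{1}\rightarrow \R$ be bounded, convex and lower
semi-continuous. Then $\int k\,\dd\nu \leq \int k\,\dd\mu _{\rho }$. If $k$
is also affine, both integrals equal $k(\rho )$.
\end{theorem}

\noindent For (i), see \cite[Section 4.3]{BR1} and, for fermions,
\cite[Chapter 1]{BP}. Assertion (ii) holds on every metrizable Choquet
simplex \cite[Chapter I]{Alfsen}, because $\nu $ is dominated in the Choquet
order by a maximal measure, which can only be $\mu _{\rho }$. The inequality
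is usually stated for continuous $k$. It extends by monotone convergence,
since $k$ is an increasing limit of continuous convex functions.

\section{Short-Range Models in Infinite Volume\label{sec3}}

\subsection{Interactions}

Fix a summable function $F:\mathfrak{L}\rightarrow (0,\infty )$ with
$F(-x)=F(x)$ and $F\ast F\leq CF$. Let $\W_{1}$ be the space of families
$\Phi =(\Phi _{Z})_{Z\in \mathcal{P}_{f}}$ of even elements
$\Phi _{Z}\in \U_{Z}$ such that $\Phi _{Z+x}=\alpha _{x}(\Phi _{Z})$ and
\begin{equation*}
\Vert \Phi \Vert _{\W}\doteq \sup_{x,y\in \mathfrak{L}}\frac{1}{F(x-y)}
\sum_{Z\supseteq \{x,y\}}\Vert \Phi _{Z}\Vert <\infty \ .
\end{equation*}
Put $\Phi ^{\ast }\doteq (\Phi _{Z}^{\ast })_{Z}$ and
$\W_{1}^{\R}\doteq \{\Phi \in \W_{1}:\Phi =\Phi ^{\ast }\}$. Summing over $y$
gives
\begin{equation}
\sum_{Z\ni x}|Z|\,\Vert \Phi _{Z}\Vert \leq \Vert F\Vert _{1}\Vert \Phi
\Vert _{\W}\ ,\qquad x\in \mathfrak{L}\ .  \label{sum}
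\end{equation}
The local energy, the surface energy and the energy per site are
\begin{equation*}
U_{L}^{\Phi }\doteq \sum_{Z\subseteq \Lambda _{L}}\Phi _{Z}\ ,\qquad
W_{L}^{\Phi }\doteq \sum_{Z\cap \Lambda _{L}\neq \emptyset ,\ Z\nsubseteq
\Lambda _{L}}\Phi _{Z}\ ,\qquad \mathfrak{e}_{\Phi }\doteq \sum_{Z\ni 0}
\frac{\Phi _{Z}}{|Z|}\ .
\end{equation*}
The norms of the terms of $W_{L}^{\Phi }$ add up to at most
$\Vert \Phi \Vert _{\W}\sum_{x\in \Lambda _{L},\,y\notin \Lambda _{L}}F(x-y)
=o(|\Lambda _{L}|)$. Hence
\begin{equation}
\Vert W_{L}^{\Phi }\Vert =o(|\Lambda _{L}|)\qquad \text{and}\qquad \big\Vert
|\Lambda _{L}|^{-1}U_{L}^{\Phi }-(\mathfrak{e}_{\Phi })_{L}\big\Vert
\rightarrow 0\ .  \label{surface}
\end{equation}

\begin{remark}[General decay functions]
\mbox{ }\newline
In \cite{BPM}, $F(x-y)$ is replaced by a symmetric kernel $\mathbf{F}(x,y)$
with analogous properties. This case is covered as well. The function
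$F_{0}(x)\doteq \inf_{z}\mathbf{F}(x+z,z)$ is even and summable, with
$F_{0}(0)=1$ and $F_{0}\ast F_{0}\leq CF_{0}$. So
$F\doteq F_{0}\ast (1+|\cdot |)^{-d-1}\geq F_{0}$ is admissible, and the
$F$-norm of a translation-invariant interaction is at most its
$\mathbf{F}$-norm. Our estimates only use upper bounds on $F$-norms.
\end{remark}

\subsection{Short-Range Dynamics}

For self-adjoint $H\in \U$, write
$\gamma _{t}^{H}(A)\doteq \mathrm{e}^{itH}A\mathrm{e}^{-itH}$. Two such
groups are compared by Duhamel's formula
\begin{equation}
\gamma _{t}^{H}(A)-\gamma _{t}^{H^{\prime }}(A)=i\int_{0}^{t}\gamma _{u}^{H}
\big(\lbrack H-H^{\prime },\gamma _{t-u}^{H^{\prime }}(A)]\big)\,\dd u\ .
\label{duhamel}
\end{equation}
Let $\Phi \in \W_{1}^{\R}$. Denote by $\tau ^{(\Lambda ,\Phi )}$ the group
$\gamma ^{H}$ with $H=\sum_{Z\subseteq \Lambda }\Phi _{Z}$, and abbreviate
$\tau ^{(L,\Phi )}\doteq \tau ^{(\Lambda _{L},\Phi )}$. The Lieb-Robinson
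bound \cite[Theorem 3.1]{NSY} states that, for $Y,Z\subseteq \Lambda $,
$A\in \U_{Y}$, even $B\in \U_{Z}$ and $|t|\leq T$,
\begin{equation}
\Vert \lbrack B,\tau _{t}^{(\Lambda ,\Phi )}(A)]\Vert \leq C\Vert A\Vert
\Vert B\Vert \sum_{x\in Y,\,y\in Z}F(x-y)\ .  \label{LRB}
\end{equation}
(It is trivial if $Y$ meets $Z$.) Together with (\ref{duhamel}), it yields the
infinite volume dynamics in the usual way \cite[Section 4.3]{BPLR}: as
$\Lambda \uparrow \mathfrak{L}$, $\tau _{t}^{(\Lambda ,\Phi )}(A)$ converges
in norm to $\tau _{t}^{\Phi }(A)$, where $\tau ^{\Phi }$ is a strongly
continuous group of $\ast $-automorphisms. This group commutes with
translations and preserves evenness. Its generator acts on
$\U_{\Lambda _{L}}$ as $i[U_{L}^{\Phi }+W_{L}^{\Phi },\,\cdot \,]$.

For $\Psi \in \W_{1}$, $Y\subseteq \Lambda _{L}$, $A\in \U_{Y}$, $|t|\leq T$
and any $N\subseteq \mathfrak{L}$, (\ref{sum}) and (\ref{LRB}) give
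\begin{equation}
\sum_{Z\subseteq \Lambda _{L}\setminus N}\Vert \lbrack \Psi _{Z},\tau
_{t}^{(L,\Phi )}(A)]\Vert \leq C\Vert \Psi \Vert _{\W}\Vert A\Vert
\sum_{x\in Y,\,y\notin N}F(x-y)\ .  \label{tail}
\end{equation}
The choice $N=\emptyset $ shows that
\begin{equation}
\Vert \lbrack U_{L}^{\Psi },\tau _{t}^{(L,\Phi )}(A)]\Vert \leq C\Vert \Psi
\Vert _{\W}|Y|\,\Vert A\Vert \ .  \label{single}
\end{equation}
By (\ref{duhamel}) and (\ref{single}),
$\tau _{t}^{\Phi +\varepsilon \Psi }(A)\rightarrow \tau _{t}^{\Phi }(A)$ as
$\varepsilon \rightarrow 0$, for all $\Psi \in \W_{1}^{\R}$, $A\in \U$ and
$t\in \R$.

\subsection{Short-Range Equilibrium States}

\subsubsection{Free Energy Density}

Let $S_{L}(\rho )$ be the von Neumann entropy of the restriction of $\rho $
to $\U_{\Lambda _{L}}$. On $E_{1}$, the entropy density
$s(\rho )\doteq \lim_{L}S_{L}(\rho )/|\Lambda _{L}|$ exists and is bounded,
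affine and upper semi-continuous \cite[Section 10.2]{AM}. Put
$e_{\Psi }(\rho )\doteq \rho (\mathfrak{e}_{\Psi })$ for $\Psi \in \W_{1}$.
For $\Phi \in \W_{1}^{\R}$, the free energy density
\begin{equation*}
f_{\Phi }\doteq e_{\Phi }-\beta ^{-1}s
\end{equation*}
is then bounded, affine and lower semi-continuous. Its minimizers form a
non-empty face $M_{\Phi }$ of $E_{1}$. We recall a standard approximation
(cf. \cite{Israel,BP}), with its proof.

\begin{lemma}[Approximation by ergodic states]
\label{dense}\mbox{ }\newline
Every $\rho \in E_{1}$ is a limit of ergodic states $\rho _{n}$ with
$s(\rho _{n})\rightarrow s(\rho )$.
\end{lemma}

\begin{proof}
Tile $\mathfrak{L}$ by translates of $\Lambda _{n}$. The restrictions of
$\rho $ to the tiles are even, so they have a product state $\varphi _{n}$
\cite[Theorem 11.2]{AM}. Let $\rho _{n}\in E_{1}$ be the average of the
states $\varphi _{n}\circ \alpha _{x}$, $x\in \Lambda _{n}$, and let $A$ be
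local. Then $\rho _{n}(A)\rightarrow \rho (A)$, since
$\varphi _{n}(\alpha _{x}(A))=\rho (A)$ unless $x$ is near the boundary of
$\Lambda _{n}$. Each $\varphi _{n}\circ \alpha _{x}$ is periodic with
correlations of finite range, so its value on $|A_{L}|^{2}$ tends to
$|\rho _{n}(A)|^{2}$ as $L\rightarrow \infty $. Thus $\rho _{n}$ is ergodic.
The entropy is concave, non-negative and additive over tiles, whence
$s(\rho _{n})\geq S_{n}(\rho )/|\Lambda _{n}|\rightarrow s(\rho )$. Upper
semi-continuity gives the opposite bound.
\end{proof}

\subsubsection{KMS States}

A state $\omega $ is a $(\tau ,\beta )$\emph{-KMS state} for a group $\tau $
of $\ast $-automorphisms if
\begin{equation}
\int_{\R}\chi (t-i\beta )\,\omega (A\tau _{t}(B))\,\dd t=\int_{\R}\chi
(t)\,\omega (\tau _{t}(B)A)\,\dd t  \label{KMS}
\end{equation}
for all $A,B$ and all Fourier transforms $\chi $ of smooth compactly
supported functions. If $\tau $ is strongly continuous with generator
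$\delta $, such a state is $\tau $-invariant and satisfies the
Roepstorff-Araki-Sewell inequality
\begin{equation}
-i\beta \,\omega (A^{\ast }\delta (A))\geq \omega (A^{\ast }A)\ln \frac{
\omega (A^{\ast }A)}{\omega (AA^{\ast })}  \label{EEB}
\end{equation}
on the domain of $\delta $ \cite[Proposition 5.3.3 and Theorem 5.3.15]{BR2}.
Here $p\ln (p/q)$ is $0$ if $p=0$ and $+\infty $ if $p>0=q$. By dominated
convergence, (\ref{KMS}) is \emph{stable under limits}: if
$\tau _{t}^{n}(B)\rightarrow \tau _{t}(B)$ for all $t$ and $B$, every limit
point of a sequence of $(\tau ^{n},\beta )$-KMS states is a
$(\tau ,\beta )$-KMS state. Let $K_{\Phi }$ be the compact convex set of
translation-invariant $(\tau ^{\Phi },\beta )$-KMS states.

\begin{theorem}[The short-range equivalence \protect\cite{LR,Araki,AM}]
\label{short}\mbox{ }\newline
$M_{\Phi }=K_{\Phi }$ for every $\Phi \in \W_{1}^{\R}$.
\end{theorem}

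\begin{proof}
Let $\omega \in K_{\Phi }$ and $\sigma \in E_{1}$. Diagonalize their density
matrices on $\U_{\Lambda _{L}}$ as
$\sum_{i}p_{i}|\phi _{i}\rangle \langle \phi _{i}|$ and
$\sum_{j}q_{j}|\psi _{j}\rangle \langle \psi _{j}|$, respectively. Put
$A_{ij}\doteq |\psi _{j}\rangle \langle \phi _{i}|$ and
$q_{j}^{\prime }\doteq \omega (|\psi _{j}\rangle \langle \psi _{j}|)$. The
map $\Gamma (X)\doteq \sum_{i,j}q_{j}A_{ij}^{\ast }XA_{ij}$ is positive and
unital on $\U$, hence contractive, and
$\Gamma (U_{L}^{\Phi })=\sigma (U_{L}^{\Phi })\mathbf{1}$. Apply (\ref{EEB})
to $A_{ij}$, multiply by $q_{j}$ and sum. With
$H\doteq U_{L}^{\Phi }+W_{L}^{\Phi }$, we get
\begin{equation*}
\beta \,\omega (\Gamma (H)-H)\geq \sum_{i}p_{i}\ln p_{i}-\sum_{j}q_{j}\ln
q_{j}^{\prime }\geq S_{L}(\sigma )-S_{L}(\omega )\ ,
\end{equation*}
where the last step is $\sum_{j}q_{j}\ln (q_{j}/q_{j}^{\prime })\geq 0$. The
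left-hand side is at most
$\beta (\sigma (U_{L}^{\Phi })-\omega (U_{L}^{\Phi })+2\Vert W_{L}^{\Phi
}\Vert )$. Dividing by $|\Lambda _{L}|$ and using (\ref{surface}) gives
$f_{\Phi }(\omega )\leq f_{\Phi }(\sigma )$. So
$K_{\Phi }\subseteq M_{\Phi }$.

Next, $K_{\Phi }\neq \emptyset $. Indeed, the state with density proportional
to $\exp (-\beta U_{L}^{\Phi })$ with respect to the tracial state of $\U$ is
KMS for $\tau ^{(L,\Phi )}$. A limit point of these states is KMS for
$\tau ^{\Phi }$, and any limit point of its space averages lies in
$K_{\Phi }$.

Suppose finally that $\omega \in M_{\Phi }\setminus K_{\Phi }$. By the
Hahn-Banach theorem, there is a self-adjoint $A$ with
$\omega (A)<\min_{\rho \in K_{\Phi }}\rho (A)$. We may take $A$ even and in
some $\U_{\Lambda _{n}}$. Define $\Psi \in \W_{1}^{\R}$ by
$\Psi _{\Lambda _{n}+x}\doteq \alpha _{x}(A)$, all other terms being zero, so
that $e_{\Psi }(\rho )=\rho (A)$ on $E_{1}$. For $\varepsilon >0$, pick
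$\omega _{\varepsilon }\in K_{\Phi +\varepsilon \Psi }\subseteq
M_{\Phi +\varepsilon \Psi }$. Then
\begin{equation*}
f_{\Phi }(\omega _{\varepsilon })+\varepsilon \omega _{\varepsilon }(A)\leq
f_{\Phi }(\omega )+\varepsilon \omega (A)\leq f_{\Phi }(\omega _{\varepsilon
})+\varepsilon \omega (A)\ .
\end{equation*}
So a limit point $\rho $ of $\omega _{\varepsilon }$, as
$\varepsilon \rightarrow 0$, satisfies $\rho (A)\leq \omega (A)$. It belongs
to $K_{\Phi }$ by stability under limits, a contradiction.
\end{proof}

\section{Long-Range Models in Infinite Volume\label{sec4}}

\subsection{Models and Approximating Interactions}

Let $\Sp$ be the unit sphere of $\W_{1}$. A \emph{translation-invariant
long-range model} is a pair $\m=(\Phi ,\fa)$, where $\Phi \in \W_{1}^{\R}$
and $\fa$ is a finite signed Borel measure on $\Sp$ that is invariant under
$\Psi \mapsto \Psi ^{\ast }$. The set of such pairs is denoted by
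$\mathcal{M}_{1}$, and $\m\in \mathcal{M}_{1}$ is fixed from now on. Its
local Hamiltonians and local dynamics are
\begin{equation*}
U_{L}^{\m}\doteq U_{L}^{\Phi }+\frac{1}{|\Lambda _{L}|}\int_{\Sp
}|U_{L}^{\Psi }|^{2}\,\fa(\dd\Psi )\ ,\qquad \tau _{t}^{(L,\m)}\doteq \gamma
_{t}^{U_{L}^{\m}}\ .
\end{equation*}
Let $\fa=\fa_{+}-\fa_{-}$ be the Jordan decomposition. The model is
\emph{purely attractive} if $\fa_{+}=0$. The Hilbert space
$L^{2}\doteq L^{2}(\Sp;\mathbb{C};|\fa|)$ is the orthogonal sum of the spaces
$L_{\pm }^{2}\doteq L^{2}(\Sp;\mathbb{C};\fa_{\pm })$. For
$c=c_{-}+c_{+}\in L^{2}$, put
\begin{equation*}
Q(c)\doteq \int_{\Sp}|c_{\Psi }|^{2}\,\fa(\dd\Psi )=\Vert c_{+}\Vert
^{2}-\Vert c_{-}\Vert ^{2}
\end{equation*}
and define, term by term, the \emph{approximating interaction}
\begin{equation*}
\Phi _{\m}(c)\doteq \Phi +\int_{\Sp}\left( \overline{c_{\Psi }}\,\Psi
+c_{\Psi }\Psi ^{\ast }\right) \fa(\dd\Psi )\in \W_{1}^{\R}\ .
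\end{equation*}
The mean fields of $\rho \in E_{1}$ form the vector
$e(\rho )\doteq (e_{\Psi }(\rho ))_{\Psi \in \Sp}=e_{-}(\rho )+e_{+}(\rho )$.
The map $e:E_{1}\rightarrow L^{2}$ is affine, and it is norm continuous by
dominated convergence. We abbreviate
\begin{equation*}
\tau ^{\rho }\doteq \tau ^{\Phi _{\m}(e(\rho ))}\ ,\qquad \rho \in E_{1}\ .
\end{equation*}

\subsection{Long-Range Dynamics in a Stationary Ergodic State\label{sec42}}

Besides (\ref{single}), we need one bound on double commutators. It is much
weaker than the multi-commutator bounds of \cite{BPLR} and follows from
(\ref{LRB}) alone.

\begin{lemma}[Double commutators]
\label{double}\mbox{ }\newline
Given $\Theta \in \W_{1}^{\R}$ and $T>0$, there is a sequence
$\varepsilon _{L}\rightarrow 0$ such that
\begin{equation*}
\big\Vert \lbrack U_{L}^{\Psi ^{\ast }},[U_{L}^{\Psi },\tau _{t}^{(L,\Theta
)}(A)]]\big\Vert \leq \varepsilon _{L}|\Lambda _{L}|\,|Y|^{2}\Vert A\Vert
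\end{equation*}
for all $\Psi \in \Sp$, $Y\subseteq \Lambda _{L}$, $A\in \U_{Y}$ and
$|t|\leq T$.
\end{lemma}

\begin{proof}
Let $\Vert A\Vert =1$, $B\doteq \tau _{t}^{(L,\Theta )}(A)$ and
$N\doteq Y+\Lambda _{R}$ with $R\doteq \lceil \sqrt{L}\rceil $. Expand
$U_{L}^{\Psi }=\sum_{Z}\Psi _{Z}$. Since
$\Vert U_{L}^{\Psi ^{\ast }}\Vert \leq C|\Lambda _{L}|$, (\ref{tail}) shows
that the sets $Z$ disjoint from $N$ contribute at most
$C|\Lambda _{L}|\,|Y|\sum_{z\notin \Lambda _{R}}F(z)$. For the other sets, we
use (\ref{single}) at the times $0$ and $t$:
\begin{equation*}
\Vert \lbrack U_{L}^{\Psi ^{\ast }},[\Psi _{Z},B]]\Vert \leq \Vert \lbrack
\lbrack U_{L}^{\Psi ^{\ast }},\Psi _{Z}],B]\Vert +\Vert \lbrack \Psi
_{Z},[U_{L}^{\Psi ^{\ast }},B]]\Vert \leq C(|Z|+|Y|)\Vert \Psi _{Z}\Vert \ .
\end{equation*}
By (\ref{sum}), they contribute at most
$C|N|\,|Y|\leq C|\Lambda _{R}|\,|Y|^{2}$. So we can take
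$\varepsilon _{L}\doteq C\big(|\Lambda _{R}|/|\Lambda _{L}|+\sum_{z\notin
\Lambda _{R}}F(z)\big)$.
\end{proof}

\begin{proposition}[Limit dynamics]
\label{dynamics}\mbox{ }\newline
Let $\rho \in E_{1}$ be ergodic and $\tau ^{\rho }$-invariant. Then, for all
$A\in \U$ and $t\in \R$, $\pi _{\rho }(\tau _{t}^{(L,\m)}(A))$ converges
strongly to $\pi _{\rho }(\tau _{t}^{\rho }(A))$.
\end{proposition}

\begin{proof}
We omit $\pi _{\rho }$, fix a unit vector $\xi \in \mathcal{H}_{\rho }$ and
consider $t\in \lbrack 0,T]$. Negative times are handled in the same way. Put
$\Theta \doteq \Phi _{\m}(e(\rho ))$ and
$X_{\Psi }\doteq |\Lambda _{L}|^{-1}U_{L}^{\Psi }-e_{\Psi }(\rho )\mathbf{1}$,
so that $X_{\Psi }^{\ast }=X_{\Psi ^{\ast }}$. Completing the square gives
\begin{equation}
U_{L}^{\m}-U_{L}^{\Theta }=|\Lambda _{L}|\int_{\Sp}|X_{\Psi }|^{2}\,\fa(\dd
\Psi )-|\Lambda _{L}|\,Q(e(\rho ))\mathbf{1}\ .  \label{square1}
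\end{equation}
Consider the uniformly bounded continuous functions
\begin{equation*}
a_{L}(t)\doteq \int_{\Sp}\Vert \tau _{t}^{(L,\m)}(X_{\Psi })\xi \Vert \,|\fa
|(\dd\Psi )\ ,\qquad b_{L}(t)\doteq \int_{\Sp}\Vert \tau _{t}^{(L,\Theta
)}(X_{\Psi })\xi \Vert \,|\fa|(\dd\Psi )\ .
\end{equation*}

\noindent \emph{Step 1: $b_{L}(t)\rightarrow 0$.} For even $A$, the averages
$A_{L}$ converge strongly to $\rho (A)\mathbf{1}$. This holds on
$\Omega _{\rho }$ by (\ref{ergodic}), and then on all vectors
$B\Omega _{\rho }$ because $\Vert \lbrack A_{L},B]\Vert \rightarrow 0$.
Furthermore,
$\tau _{t}^{(L,\Theta )}\circ \alpha _{x}=\alpha _{x}\circ \tau
_{t}^{(\Lambda _{L}-x,\Theta )}$, and any given box lies in $\Lambda _{L}-x$
for all but a vanishing fraction of the sites $x\in \Lambda _{L}$. Combined
with (\ref{surface}), this gives
\begin{equation*}
\big\Vert \tau _{t}^{(L,\Theta )}(|\Lambda _{L}|^{-1}U_{L}^{\Psi })-(\tau
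_{t}^{\rho }(\mathfrak{e}_{\Psi }))_{L}\big\Vert \rightarrow 0\ .
\end{equation*}
Since $\rho (\tau _{t}^{\rho }(\mathfrak{e}_{\Psi }))=e_{\Psi }(\rho )$, the
integrand of $b_{L}(t)$ tends to zero, and so does $b_{L}(t)$.\medskip

\noindent \emph{Step 2: Comparison of the two dynamics.} For any $B\in \U$,
\begin{equation*}
|\Lambda _{L}|\,\big[|X_{\Psi }|^{2},B\big]=[U_{L}^{\Psi },B]X_{\Psi ^{\ast
}}+[U_{L}^{\Psi ^{\ast }},B]X_{\Psi }+|\Lambda _{L}|^{-1}[U_{L}^{\Psi ^{\ast
}},[U_{L}^{\Psi },B]]\ .
\end{equation*}
Take $B=\tau _{t-u}^{(L,\Theta )}(A)$ with $A\in \U_{Y}$,
$Y\subseteq \Lambda _{L}$, and insert this identity and (\ref{square1}) into
(\ref{duhamel}). By (\ref{single}), Lemma \ref{double} and the invariance of
$|\fa|$ under $\Psi \mapsto \Psi ^{\ast }$,
\begin{equation}
\big\Vert \big(\tau _{t}^{(L,\m)}(A)-\tau _{t}^{(L,\Theta )}(A)\big)\xi
\big\Vert \leq C|Y|^{2}\Vert A\Vert \Big(\varepsilon _{L}+\int_{0}^{t}a_{L}(u)
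\,\dd u\Big)\ .  \label{compare}
\end{equation}

\noindent \emph{Step 3: Gronwall's inequality.} Apply (\ref{compare}) to
$A=|\Lambda _{L}|^{-1}\Psi _{Y}$ and sum over $Y\subseteq \Lambda _{L}$. By
(\ref{sum}),
$\sum_{Y\subseteq \Lambda _{L}}|Y|^{2}\Vert \Psi _{Y}\Vert \leq C|\Lambda
_{L}|$. Integrating over $\Psi $, we find
\begin{equation*}
a_{L}(t)\leq b_{L}(t)+C\varepsilon _{L}+C\int_{0}^{t}a_{L}(u)\,\dd u\ .
\end{equation*}
By Fatou's lemma, the bounded function $a\doteq \limsup_{L}a_{L}$ satisfies
$a(t)\leq C\int_{0}^{t}a(u)\,\dd u$, so it vanishes. Now (\ref{compare})
proves the assertion for local $A$, and the general case follows by density.
\end{proof}

\subsection{Long-Range Equilibrium States}

\subsubsection{Generalized Equilibrium States}

The free energy density of $\m$ is
\begin{equation*}
f_{\m}(\rho )\doteq f_{\Phi }(\rho )+\int_{\Sp}\lim_{L\rightarrow \infty
}\rho \big(|(\mathfrak{e}_{\Psi })_{L}|^{2}\big)\,\fa(\dd\Psi )\ ,\qquad
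\rho \in E_{1}\ .
\end{equation*}
Put\footnote{This number is the limit of the finite volume pressures
\cite[Theorem 2.12]{BP}, which is how it is introduced in \cite{BPM}. The
same goes for $-\min f_{\Phi }(E_{1})$. This interpretation plays no role in
the proofs.} $\mathrm{P}_{\m}\doteq -\inf f_{\m}(E_{1})$, and let $M_{\m}$ be
the possibly empty set of minimizers of $f_{\m}$. The set
$\Om_{\m}\supseteq M_{\m}$ of \emph{generalized equilibrium states} consists
of the limits of convergent sequences $\rho _{n}\in E_{1}$ with
$f_{\m}(\rho _{n})\rightarrow -\mathrm{P}_{\m}$. As in \cite{BP}, we also use
\begin{equation*}
g_{\m}(\rho )\doteq f_{\Phi }(\rho )+Q(e(\rho ))\ ,\qquad \rho \in E_{1}\ .
\end{equation*}
This functional is bounded and lower semi-continuous, so its minimizers form
a non-empty compact set $\hat{M}_{\m}$.

\begin{lemma}[Reduction to $g_{\m}$]
\label{reduction}\mbox{ }\newline
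\emph{(i)} $f_{\m}(\rho )=\int g_{\m}\,\dd\mu _{\rho }$ for all
$\rho \in E_{1}$, and $\min g_{\m}(E_{1})=-\mathrm{P}_{\m}$. In particular,
$\omega \in M_{\m}$ iff $\mu _{\omega }(\hat{M}_{\m})=1$.\newline
\emph{(ii)} Each $\omega \in \Om_{\m}$ is the barycenter of a probability
measure $\nu $ carried by $\hat{M}_{\m}$.
\end{lemma}

\begin{proof}
(i) By (\ref{ergodic}) and dominated convergence,
$\lim_{L}\rho (|A_{L}|^{2})=\int |\hat{\rho}(A)|^{2}\mu _{\rho }(\dd\hat{\rho})$.
The formula for $f_{\m}$ follows from Fubini's theorem and from Theorem
\ref{choquet} (ii) applied to $f_{\Phi }$. It implies
$\inf f_{\m}\geq \min g_{\m}$. Conversely, $f_{\m}=g_{\m}$ on ergodic states,
so the sequence of Lemma \ref{dense} satisfies
$f_{\m}(\rho _{n})\rightarrow g_{\m}(\rho )$.

(ii) Let $\rho _{n}\rightarrow \omega $ be a minimizing sequence and let
$\nu $ be a weak limit point of the measures $\mu _{\rho _{n}}$. Then $\nu $
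has barycenter $\omega $. By lower semi-continuity,
$\int g_{\m}\,\dd\nu \leq \lim_{n}f_{\m}(\rho _{n})=\min g_{\m}$.
\end{proof}

\subsubsection{The Thermodynamic Game}

The payoff of the thermodynamic game of \cite{BP} is
\begin{equation*}
\mathfrak{f}_{\m}(c_{-},c_{+})\doteq \Vert c_{-}\Vert ^{2}-\Vert c_{+}\Vert
^{2}+\min f_{\Phi _{\m}(c_{-}+c_{+})}(E_{1})\ ,\qquad c_{\pm }\in L_{\pm
}^{2}\ .
\end{equation*}
The next lemma shows that $\mathfrak{f}_{\m}(c_{-},\cdot )$ has a unique
maximizer, denoted by $\mathrm{r}_{+}(c_{-})$. The optimal strategies are
collected in the sets
\begin{equation*}
\mathcal{C}_{\m}\doteq \big\{d_{-}\in L_{-}^{2}:\mathfrak{f}_{\m}(d_{-},
\mathrm{r}_{+}(d_{-}))=-\mathrm{P}_{\m}\big\}\ ,\qquad \mathcal{D}_{\m}\doteq
\big\{d_{-}+\mathrm{r}_{+}(d_{-}):d_{-}\in \mathcal{C}_{\m}\big\}\ .
\end{equation*}
A state $\rho \in E_{1}$ solves the \emph{gap equations} if
$e(\rho )\in \mathcal{D}_{\m}$. The model is \emph{simple} if
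$M_{\Phi _{\m}(c)}$ is a singleton for each $c\in \mathcal{D}_{\m}$.

\begin{lemma}[Solution of the game]
\label{game}\mbox{ }\newline
The map $\mathrm{r}_{+}$ is well-defined,
$\mathcal{D}_{\m}=e(\hat{M}_{\m})$, and
$\sigma \in M_{\Phi _{\m}(e(\sigma ))}$ for all $\sigma \in \hat{M}_{\m}$.
\end{lemma}

\begin{proof}
Fix $c_{-}$ and put
$G(\rho )\doteq g_{\m}(\rho )+\Vert c_{-}-e_{-}(\rho )\Vert ^{2}$. For
$c=c_{-}+c_{+}$, completing the square gives
\begin{equation}
f_{\Phi _{\m}(c)}(\rho )-Q(c)=g_{\m}(\rho )-Q(c-e(\rho ))=G(\rho )-\Vert
c_{+}-e_{+}(\rho )\Vert ^{2}\ .  \label{square2}
\end{equation}
The minimum of this expression over $\rho $ is
$\mathfrak{f}_{\m}(c_{-},c_{+})$. Let $\sigma $ be any minimizer of the lower
semi-continuous function $G$, and put
$c^{\prime }\doteq c_{-}+e_{+}(\sigma )$. For $\rho \in E_{1}$ and
$\lambda \in (0,1]$, Equation (\ref{square2}) with $c=c^{\prime }$ yields
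\begin{equation*}
0\leq G(\sigma +\lambda (\rho -\sigma ))-G(\sigma )=\lambda \big(f_{\Phi _{\m
}(c^{\prime })}(\rho )-f_{\Phi _{\m}(c^{\prime })}(\sigma )\big)+\lambda
^{2}\Vert e_{+}(\rho )-e_{+}(\sigma )\Vert ^{2}\ .
\end{equation*}
Dividing by $\lambda \downarrow 0$ shows that
$\sigma \in M_{\Phi _{\m}(c^{\prime })}$, and therefore
$\mathfrak{f}_{\m}(c_{-},e_{+}(\sigma ))=G(\sigma )$. For any $c_{+}$,
evaluating (\ref{square2}) at $\sigma $ gives
$\mathfrak{f}_{\m}(c_{-},c_{+})\leq G(\sigma )-\Vert c_{+}-e_{+}(\sigma
)\Vert ^{2}$. So the unique maximizer is
$\mathrm{r}_{+}(c_{-})=e_{+}(\sigma )$, and the maximum is $\min G$.

By Lemma \ref{reduction} (i), $c_{-}\in \mathcal{C}_{\m}$ thus means that
$\min G=\min g_{\m}$, that is, $c_{-}=e_{-}(\sigma )$ for some
$\sigma \in \hat{M}_{\m}$. Every such $\sigma $ minimizes $G$. The first
paragraph then gives $c_{-}+\mathrm{r}_{+}(c_{-})=e(\sigma )$ and
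$\sigma \in M_{\Phi _{\m}(e(\sigma ))}$.
\end{proof}

\subsubsection{Free Energy at Fixed Mean Fields}

Define
\begin{equation*}
h(\rho )\doteq \min \{f_{\Phi }(\sigma ):\sigma \in E_{1},\ e(\sigma
)=e(\rho )\}\leq f_{\Phi }(\rho )\ ,\qquad \rho \in E_{1}\ .
\end{equation*}
This bounded function is convex, because $e$ and $f_{\Phi }$ are affine. It
is also lower semi-continuous: if $\rho _{n}\rightarrow \rho $ and
$\sigma _{n}$ attains $h(\rho _{n})$, then every limit point $\sigma $ of
$(\sigma _{n})$ has $e(\sigma )=e(\rho )$, and $f_{\Phi }$ is lower
semi-continuous.

\begin{lemma}[Self-consistency]
\label{fibre}\mbox{ }\newline
Every element of $\hat{M}_{\m}$ solves the gap equations. For a solution
$\rho \in E_{1}$ of the gap equations, the following are equivalent:\newline
\emph{(a)} $\rho \in \hat{M}_{\m}$;\newline
\emph{(b)} $\rho \in K_{\Phi _{\m}(e(\rho ))}$;\newline
\emph{(c)} $\rho \in K_{\Phi _{\m}(c)}$ for some $c\in L^{2}$;\newline
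\emph{(d)} $f_{\Phi }(\rho )=h(\rho )$.
\end{lemma}

\begin{proof}
The first assertion and (a)$\Rightarrow $(b) follow from Lemma \ref{game} and
Theorem \ref{short}, while (b)$\Rightarrow $(c) is trivial. On the fiber
$\{\sigma \in E_{1}:e(\sigma )=e(\rho )\}$, the functionals $f_{\Phi }$,
$f_{\Phi _{\m}(c)}$ and $g_{\m}$ differ by constants. Hence (c) implies (d),
by Theorem \ref{short}. Likewise, (d) says that $\rho $ minimizes $g_{\m}$ on
the fiber. The fiber meets $\hat{M}_{\m}$, because
$e(\rho )\in \mathcal{D}_{\m}=e(\hat{M}_{\m})$. So (d) implies (a).
\end{proof}

\section{Main Results: The Variational Principle and the KMS Conditions
\label{sec5}}

We first compare generalized equilibrium states with the KMS condition
imposed on ergodic components, and then turn to the global KMS condition.

\subsection{The Self-Consistent KMS Condition}

\begin{definition}[Self-consistently KMS and Bogoliubov states
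\protect\cite{BPM}]
\label{defKB}\mbox{ }\newline
A state $\omega \in E_{1}$ is self-consistently KMS, written
$\omega \in \mathrm{K}_{\m}$, if $\mu _{\omega }$-almost every $\rho $ is a
$(\tau ^{\rho },\beta )$-KMS state. It is a Bogoliubov state, written
$\omega \in \mathrm{B}_{\m}$, if $\mu _{\omega }$-almost every $\rho $ solves
the gap equations.
\end{definition}

\begin{theorem}[Equivalence of the KMS condition and the variational
principle]
\label{main}\mbox{ }\newline
For every $\m\in \mathcal{M}_{1}$,
$\Om_{\m}\cap \mathrm{B}_{\m}=M_{\m}=\mathrm{K}_{\m}\cap \mathrm{B}_{\m}$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} (i), $\omega \in M_{\m}$ iff
$\mu _{\omega }(\hat{M}_{\m})=1$. By Lemma \ref{fibre}, this is equivalent to
$\omega \in \mathrm{K}_{\m}\cap \mathrm{B}_{\m}$. In particular,
$M_{\m}\subseteq \Om_{\m}\cap \mathrm{B}_{\m}$.

Conversely, let $\omega \in \Om_{\m}\cap \mathrm{B}_{\m}$ and take $\nu $
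from Lemma \ref{reduction} (ii). Since $f_{\Phi }=h$ on $\hat{M}_{\m}$,
Theorem \ref{choquet} (ii), applied to the affine function $f_{\Phi }$ and to
the convex function $h$, gives
\begin{equation*}
\int f_{\Phi }\,\dd\mu _{\omega }=\int f_{\Phi }\,\dd\nu =\int h\,\dd\nu
\leq \int h\,\dd\mu _{\omega }\ .
\end{equation*}
As $h\leq f_{\Phi }$, we have $f_{\Phi }=h$ $\mu _{\omega }$-almost surely.
The gap equations also hold $\mu _{\omega }$-almost surely. So
$\mu _{\omega }(\hat{M}_{\m})=1$ by Lemma \ref{fibre}, that is,
$\omega \in M_{\m}$.
\end{proof}

\noindent By Lemma \ref{fibre} (c), the theorem is unchanged if the
definition of $\mathrm{K}_{\m}$ only asks that almost every $\rho $ be KMS
for $\Phi _{\m}(c)$ with \emph{some} $c\in \mathcal{D}_{\m}$. This is the
wording used in the introduction of \cite{BPM}.

\begin{corollary}[Purely attractive and simple models]
\label{maincor}\mbox{ }\newline
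If $\m\in \mathcal{M}_{1}$ is purely attractive or simple, then
$\Om_{\m}=\mathrm{K}_{\m}\cap \mathrm{B}_{\m}$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it suffices to show that every $\omega \in \Om_{\m}$
lies in $M_{\m}$. Take $\nu $ from Lemma \ref{reduction} (ii). If
$\fa_{+}=0$, then $g_{\m}=f_{\Phi }-\Vert e(\cdot )\Vert ^{2}$, and
$\Vert e(\cdot )\Vert ^{2}$ is continuous and convex. Theorem \ref{choquet}
(ii) gives
$f_{\m}(\omega )=\int g_{\m}\,\dd\mu _{\omega }\leq \int g_{\m}\,\dd\nu
=-\mathrm{P}_{\m}$. If $\m$ is simple, then by Lemma \ref{game} each
$\sigma \in \hat{M}_{\m}$ is the only point of the face
$M_{\Phi _{\m}(e(\sigma ))}$, and is therefore ergodic. So
$\nu =\mu _{\omega }$, and $\omega \in M_{\m}$ again.
\end{proof}

\subsection{The Limit Dynamics as a Modular Group}

For a state $\omega $, put
$\mathcal{N}_{\omega }\doteq \pi _{\omega }(\U)^{\prime \prime }$ and let
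$\tilde{\omega}\doteq \langle \Omega _{\omega },(\cdot )\Omega _{\omega
}\rangle $ be its normal extension to $\mathcal{N}_{\omega }$. The KMS
condition for $\tilde{\omega}$ is (\ref{KMS}) with
$A,B\in \mathcal{N}_{\omega }$.

\begin{theorem}[The global KMS condition]
\label{modular}\mbox{ }\newline
Let $\m\in \mathcal{M}_{1}$ and $\omega \in \mathrm{K}_{\m}$. There is a
unique $\sigma $-weakly continuous group $\mathbf{\Lambda }^{\omega }$ of
$\ast $-automorphisms of $\mathcal{N}_{\omega }$ such that, strongly and
hence $\sigma $-weakly,
\begin{equation*}
\lim_{L\rightarrow \infty }\pi _{\omega }\big(\tau _{t}^{(L,\m)}(A)\big)=
\mathbf{\Lambda }_{t}^{\omega }(\pi _{\omega }(A))\ ,\qquad A\in \U,\ t\in \R
\ .
\end{equation*}
Moreover, $\tilde{\omega}$ is a $(\mathbf{\Lambda }^{\omega },\beta )$-KMS
state. This applies in particular to every $\omega \in \Om_{\m}$ if $\m$ is
purely attractive or simple.
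\end{theorem}

\begin{proof}
KMS states are stationary, so Proposition \ref{dynamics} applies to
$\mu _{\omega }$-almost every $\rho $. For all $X,B\in \U$,
\begin{equation*}
\Vert \pi _{\omega }(X)\pi _{\omega }(B)\Omega _{\omega }\Vert ^{2}=\int
\Vert \pi _{\rho }(X)\pi _{\rho }(B)\Omega _{\rho }\Vert ^{2}\,\mu _{\omega
}(\dd\rho )\ .
\end{equation*}
Take $X=\tau _{t}^{(L,\m)}(A)-\tau _{t}^{(L^{\prime },\m)}(A)$. By dominated
convergence, the bounded sequence $\pi _{\omega }(\tau _{t}^{(L,\m)}(A))$ is
strongly Cauchy. Call its limit $\pi _{t}(A)\in \mathcal{N}_{\omega }$. Each
$\pi _{t}$ is a $\ast $-homomorphism and $\pi _{0}=\pi _{\omega }$. Dominated
convergence and stationarity also give
\begin{equation}
\langle \pi _{u}(A)\Omega _{\omega },\pi _{t}(B)\Omega _{\omega }\rangle
=\int \rho \big(\tau _{u}^{\rho }(A^{\ast })\tau _{t}^{\rho }(B)\big)\,\mu
_{\omega }(\dd\rho )=\int \rho \big(A^{\ast }\tau _{t-u}^{\rho }(B)\big)\,\mu
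_{\omega }(\dd\rho )\ .  \label{correlation}
\end{equation}
The integrands are jointly measurable in $\rho $ and the times, being limits
of continuous functions.

By (\ref{correlation}), the formula
$V_{t}\pi _{\omega }(A)\Omega _{\omega }\doteq \pi _{t}(A)\Omega _{\omega }$
defines isometries of $\mathcal{H}_{\omega }$ that depend weakly continuously
on $t$ and satisfy $V_{0}=\mathbf{1}$ and $V_{u}^{\ast }V_{t}=V_{t-u}$. So
$(V_{t})_{t\in \R}$ is a strongly continuous unitary group. Since $\pi _{t}$
is multiplicative, $V_{t}\pi _{\omega }(A)V_{t}^{\ast }=\pi _{t}(A)$. Hence
$\mathbf{\Lambda }_{t}^{\omega }\doteq V_{t}(\cdot )V_{t}^{\ast }$ preserves
$\mathcal{N}_{\omega }$ and is the required group. It is unique because
$\pi _{\omega }(\U)$ is $\sigma $-weakly dense in $\mathcal{N}_{\omega }$.

Now integrate the KMS condition (\ref{KMS}) for $(\rho ,\tau ^{\rho })$
against $\mu _{\omega }$. By (\ref{correlation}) and Fubini's theorem, we
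obtain (\ref{KMS}) for $(\tilde{\omega},\mathbf{\Lambda }^{\omega })$ and
$A,B\in \pi _{\omega }(\U)$. The two correlation functions in it are
$\langle A^{\ast }\Omega _{\omega },V_{t}B\Omega _{\omega }\rangle $ and
$\langle V_{t}B^{\ast }\Omega _{\omega },A\Omega _{\omega }\rangle $. They
are continuous in $A$ and $B$ for the strong$^{\ast }$ topology, uniformly in
$t$. As $\pi _{\omega }(\U)$ is strong$^{\ast }$-dense in
$\mathcal{N}_{\omega }$, (\ref{KMS}) holds for all
$A,B\in \mathcal{N}_{\omega }$. The last assertion follows from Corollary
\ref{maincor}.
\end{proof}

\begin{corollary}[Stationarity and modular group]
\mbox{ }\newline
Let $\m\in \mathcal{M}_{1}$ and $\omega \in \mathrm{K}_{\m}$. Then
$\omega \circ \tau _{t}^{(L,\m)}\rightarrow \omega $ for all $t\in \R$, the
vector $\Omega _{\omega }$ is separating for $\mathcal{N}_{\omega }$, and its
modular group is $(\mathbf{\Lambda }_{-\beta t}^{\omega })_{t\in \R}$.
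\end{corollary}

\begin{proof}
The first assertion holds because
$V_{t}\Omega _{\omega }=\Omega _{\omega }$. The cyclic vector of a KMS state
is separating, and by Takesaki's theorem its modular group is the only
$\sigma $-weakly continuous group satisfying the KMS condition at inverse
temperature $-1$ \cite[Corollary 5.3.9 and Theorem 5.3.10]{BR2}.
\end{proof}

\end{document}
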